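\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\E{{\mathbb E}}
\def\C{{\mathbb C}}
\def\D{{\mathcal D}}
\def\L{{\mathcal L}}
\def\eps{\varepsilon}
\def\d{{\rm d}}
\def\<{\langle}
\def\>{\rangle}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{Borel summation of the Kolmogorov iteration series for the two-dimensional stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iterating the Kolmogorov equation of an SPDE produces a series of Gaussian integrals, which is known to converge for drifts of suitable sublinear growth. We sum this series for the two-dimensional Navier--Stokes equations with a class of additive power-law noises. After an explicit change of the coupling constant, the series of every moment of the Fourier modes is Borel--Le Roy summable to that moment, at all finite times and in the stationary state. In particular, the stationary perturbation series determine the invariant measure at every Reynolds number. The main tool is a dimension-free estimate for the Kolmogorov equation with complex noise intensity.
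\end{abstract}

\section{Introduction}

We study the stochastic Navier--Stokes equations on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ in vorticity form,
\begin{equation}\label{spde}
\d X_t=\big(\Delta X_t-\lambda B(X_t,X_t)\big)\,\d t+\sqrt Q\,\d W_t,\qquad X_0=x .
\end{equation}
The state space $H$ consists of the real $L^2$ functions of mean zero, $W$ is a cylindrical Wiener process on $H$, and $B(f,g)=Kf\cdot\nabla g$ with $K=\nabla^\perp\Delta^{-1}$. We write $|\cdot|_q$ for the $L^q$ norm with respect to normalized Lebesgue measure, and $\<f,g\>=\int fg$, also for complex functions. The coupling constant $\lambda>0$ is a Reynolds number: the equation with viscosity $\nu$ rescales to \eqref{spde} with $\lambda=\nu^{-3/2}$. The function $u(t,x;\lambda)=\E\,\phi(X_t)$ is the probabilistic solution of the Kolmogorov equation
\begin{equation}\label{kol}
\partial_tu=\tfrac12{\rm Tr}(QD^2u)+\<\Delta x-\lambda B(x,x),Du\>,\qquad u(0)=\phi .
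\end{equation}

Let $S_t$ be the Ornstein--Uhlenbeck semigroup obtained for $\lambda=0$. Flandoli, Luo and Ricci \cite{FLR1} proposed to solve equations like \eqref{kol} by the iteration
\begin{equation}\label{iter}
u=\sum_{j\ge0}\lambda^jv_j,\qquad v_0(t)=S_t\phi,\qquad v_{j+1}(t)=-\int_0^tS_{t-s}\<B(\cdot,\cdot),Dv_j(s)\>\,\d s .
\end{equation}
For a Galerkin truncation and polynomial $\phi$, this is the unique formal power series solution with polynomial coefficients, and therefore
\begin{equation}\label{coef}
v_j(t,x)=\frac1{j!}\,\E\big[\partial_\lambda^j\phi(X_t)\big|_{\lambda=0}\big].
\end{equation}
The right hand side is a finite sum of Gaussian integrals which converge when the truncation is removed, and we take it as the definition of $v_j$ for \eqref{spde}. In turbulence theory the same series is known as Wyld's expansion \cite{Wyld,LP}.

Convergence of \eqref{iter} was proved in \cite{FLR1} for bounded drifts. In \cite{FLR2}, which is our starting point, the series was identified with the expansion of the Girsanov density, and convergence was extended to drifts of suitable sublinear growth. The drifts of fluid dynamics are quadratic. They were tested numerically in \cite{FLR3}, where the first iterate improves the approximation for a dyadic model but later iterates spoil it. One does not expect convergence in this case. The question, which goes back to Kraichnan \cite{Kra}, is whether the true statistics can nevertheless be recovered from the coefficients. An asymptotic expansion alone does not settle this, since it cannot see terms such as $e^{-1/\lambda^2}$. We give a positive answer under the following conditions, which are in force throughout.

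\begin{hypothesis}\label{hyp}
\begin{itemize}
\item[\rm(i)] $Q$ is a Fourier multiplier with symbol $q_k=q_{-k}\asymp|k|^{-2\beta}$, $k\in\mathbb Z^2\setminus\{0\}$, for some $\beta\in(1,3/2)$.
\item[\rm(ii)] $\phi$ is a real homogeneous polynomial of degree $d\ge1$ in finitely many Fourier modes, and $x\in H\cap H^2(\mathbb T^2)$.
\end{itemize}
\end{hypothesis}

The condition $\beta>1$ says that the enstrophy injection rate is finite. Equation \eqref{spde} then has a unique invariant measure $\pi_\lambda$, and $u(t,x;\lambda)$ converges to $u(\infty,x;\lambda):=\int\phi\,\d\pi_\lambda$; see \cite{HM08} and the appendix. Our first result continues $u$ to complex values of $\lambda$.

\begin{theorem}\label{thm-hol}
For every $t\in[0,\infty]$, the function $u(t,x;\cdot)$ is real analytic on $(0,\infty)$. There are $\lambda_0,C>0$, independent of $t$, such that it extends holomorphically to
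$$\Omega=\big\{\lambda\in\C:\ |\lambda|<\lambda_0,\ \Re\lambda>0,\ \Re\lambda^{-2}>\tfrac12|\lambda|^{-3/2}\big\},$$
where it satisfies
\begin{equation}\label{hol-bound}
|\lambda|^d|u(t,x;\lambda)|\le C,\qquad |\lambda|^d|u(t,x;\lambda)-u(\infty,x;\lambda)|\le Ce^{-t/8}.
\end{equation}
\end{theorem}

The shape of $\Omega$ suggests the substitution $\lambda=\mu^2/(1+\mu)$. Define $b_j(t)$ and the Borel--Le Roy transform $\mathcal B_t$ by the formal identities
\begin{equation}\label{borel}
\sum_{j\ge0}v_j(t,x)\Big(\frac{\mu^2}{1+\mu}\Big)^j=\sum_{j\ge0}b_j(t)\mu^j,\qquad
\mathcal B_t(\sigma)=\sum_{j\ge0}\frac{b_j(t)\,\sigma^j}{\Gamma(d+1+j/4)} .
\end{equation}
Each $b_j$ is a finite combination of the $v_i$ with universal integer coefficients. The main result is the following.

\begin{theorem}\label{thm-borel}
The limits $v_j(\infty,x)=\lim_{t\to\infty}v_j(t,x)$ exist and do not depend on $x$. There is $L>0$ such that, for every $t\in[0,\infty]$, the series $\mathcal B_t$ converges near $0$, continues analytically along $[0,\infty)$, and is $O(e^{L\sigma^4})$ there. Moreover,
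\begin{equation}\label{sum}
u\Big(t,x;\frac{\mu^2}{1+\mu}\Big)=\int_0^\infty e^{-\tau}\tau^d\,\mathcal B_t(\mu\tau^{1/4})\,\d\tau,\qquad 0<\mu<L^{-1/4}.
\end{equation}
\end{theorem}

Formula \eqref{sum} gives $u$ on an interval, and Theorem \ref{thm-hol} gives it for all $\lambda>0$ by analytic continuation. Since $\pi_\lambda$ has Gaussian tails, it is determined by its moments. Hence we have

\begin{corollary}
The stationary perturbation coefficients $v_j(\infty)$, for all $j$ and all monomials $\phi$, determine the invariant measure $\pi_\lambda$ for every $\lambda>0$.
\end{corollary}

These results concern the full equation, with the ordinary Laplacian and no truncation. We do not treat $\beta\ge3/2$ or degenerate noise, and we do not know whether the substitution can be dispensed with. Divergence of \eqref{iter} is neither used nor proved.

Borel summability is classical for Gibbs measures such as $P(\varphi)_2$ \cite{EMS,Sokal}, where an explicit density can be continued to complex coupling. No such formula is available for $\pi_\lambda$. For the Navier--Stokes equations, convergent expansions of moments for small random data are in \cite{VF}, and Borel summation in the time variable for the deterministic problem is in \cite{CT}. A formal Borel resummation of a stochastic fluid expansion appears in \cite{VL}. Continuous and differentiable dependence of the invariant measure on parameters were obtained in \cite{HM08,HMa}. We know of no earlier proof that Wyld's expansion determines the statistics of \eqref{spde}, even at one positive value of $\lambda$. The idea of improving the growth of a Borel transform by a slight change of variable is due to \'Ecalle \cite{Ec}.

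Theorem \ref{thm-hol} is proved in Section \ref{sec-complex} and Theorem \ref{thm-borel} in Section \ref{sec-borel}. The appendix contains the mixing estimate needed for large real $\lambda$.

\section{Complex noise intensity and proof of Theorem \ref{thm-hol}}\label{sec-complex}

We begin with the idea of the proof. The process $\xi=\lambda X$ solves
\begin{equation}\label{scaled}
\d\xi_t=\big(\Delta\xi_t-B(\xi_t,\xi_t)\big)\,\d t+\lambda\sqrt Q\,\d W_t ,
\end{equation}
so $\lambda$ enters its Kolmogorov equation only through the diffusion coefficient $\lambda^2$. For $\Re\lambda^2>0$, finite dimensional approximations of that equation have entire solutions $U$. We bound $\log|U|$ by the maximum principle on the complexified space. The equation for $\log|U|$ contains the square of the gradient in the imaginary directions with a favourable sign. Heuristically, this term comes from a Girsanov transform with an imaginary shift, which pushes the complex flow back towards the real space.

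The difficulty is to construct a supersolution uniformly in the dimension. If the vorticity has size $N^2$, viscosity dominates stretching only above the frequency $N$. Damping the $N^2$ lower modes at rate $N^2$ costs $N^4$, which is exactly the order of the enstrophy dissipation. Even a logarithmic loss is therefore inadmissible. We avoid the norm $|\nabla K\omega|_\infty$ by working in Besov spaces with a large integrability exponent.

\subsection{A Lyapunov function on the complexified space}

Let $\Pi_n$ be the projection onto the space $H_n$ spanned by the modes $0<\max(|k_1|,|k_2|)\le n$. It is bounded on $L^q$, $1<q<\infty$, uniformly in $n$. Let $f_k$ be the real trigonometric orthonormal basis of $H_n$. The symbol $\sum_e$ denotes summation over the vectors $e=\sqrt{q_k}f_k$, and $|f|_Q^2=\<Qf,f\>$.

For $j\ge0$ put $k_j=2^j$. Let $\Delta_j$ be smooth radial Littlewood--Paley multipliers, supported in $k_j/2\le|k|\le2k_j$, with $\sum_j\Delta_j^2=1$ on $H$. Only indices with $\Delta_j\Pi_n\ne0$ are used. We apply Bernstein's inequalities and the bound $|\nabla Kf|_q\lesssim|f|_q$ without comment; see \cite[Chapter 2]{BCD}.

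We choose the following constants, in this order: a large even integer $p$; $\ell=16p$; a large even integer $m>2\ell$; a small $\gamma>0$; a large $M$; a large $R_0$. In this subsection, constants hidden in $\lesssim$ depend only on $Q,p,m$, whereas $C$ may also depend on $\gamma,M,R_0$. None depends on $n$.

For $\omega\in H_n$ and a family $\zeta=(\zeta_j)$ of real $L^m$ functions, set $y_j=|\zeta_j|_m$ and
\begin{gather*}
E=|\omega|_2^2+|\omega|_p^2,\qquad \Psi_\pm=\frac1m\sum_jk_j^{\pm m/2}y_j^m,\qquad R=R_0+E+\Psi_+,\\
N=MR^{1/4},\qquad g=g(R)=N^{2+m(\beta+1/2)},\qquad\Theta=g\Psi_- .
\end{gather*}
For $\omega,\eta\in H_n$ define
\begin{equation}\label{Sigma}
\Sigma(\omega,\eta)=\min\Big\{\gamma(R-R_0)+\Theta:\ \Pi_n\sum_j\Delta_j\zeta_j=\eta\Big\}.
\end{equation}
The minimum is attained by weak compactness. Every admissible $\zeta$ satisfies $|\eta|_m^m\lesssim\Psi_+$, and $\zeta_j=\Delta_j\eta$ is admissible. Hence, with $[\eta]^m=\sum_jk_j^{m/2}|\Delta_j\eta|_m^m$,
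\begin{equation}\label{size}
|\omega|_2^2+|\eta|_m^m\le C\Sigma,\qquad\text{and}\qquad \Sigma\le C(|\omega|_p^2+[\eta]^m)\ \text{ if }|\omega|_p+[\eta]\le1 .
\end{equation}

Fix $(\omega,\eta)$ and a minimizer $\zeta$. There is a Lagrange multiplier $P\in H_n$ such that
\begin{equation}\label{lagrange}
\Delta_jP=c_j\zeta_j^{m-1},\qquad c_j=c_j^-+c_j^+,\quad c_j^-=gk_j^{-m/2},\quad c_j^+=hk_j^{m/2},
\end{equation}
where $h=\gamma+g'(R)\Psi_-$. Note that $\gamma\le h\lesssim\gamma+\Theta/R$.

Put $J=|\omega|_p^{2-p}\omega^{p-1}$, with $J=0$ if $\omega=0$, and $E'=2\omega+2\Pi_nJ$. By the $2$-smoothness of $L^p$,
$$E(\omega+\omega')\le E(\omega)+\<E',\omega'\>+|\omega'|_2^2+(p-1)|\omega'|_p^2 .$$
Define $\widetilde\Sigma(\omega+\omega',\eta+\eta')$ by inserting this upper bound for $E$, and the admissible family $\zeta_j+\Delta_j\eta'$, in the functional in \eqref{Sigma}. Then $\widetilde\Sigma\ge\Sigma$, with equality at $(\omega,\eta)$. In particular $\Sigma$ is locally Lipschitz. The function $\widetilde\Sigma$ has gradient $(hE',P)$ at $(\omega,\eta)$, and it is smooth along lines through that point.

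For real $\alpha,\alpha'$, let $\mathcal T$ be the sum over $e$ of the second derivatives of $\widetilde\Sigma$ at $(\omega,\eta)$ in the directions $(\alpha e,\alpha'e)$. For $\kappa\in(0,1]$ let
\begin{align*}
\mathcal H={}&h\<E',\Delta\omega-B(\omega,\omega)+\kappa^2B(\eta,\eta)\>+\<P,\Delta\eta-B(\omega,\eta)-B(\eta,\omega)\>\\
&+h^2|E'|_Q^2-\tfrac14|P|_Q^2+\tfrac12\mathcal T .
\end{align*}
The dissipation is measured by $\D=hD_0+D_1$, where
$$D_0=|\nabla\omega|_2^2+|\omega|_p^{2-p}\!\int\omega^{p-2}|\nabla\omega|^2+\sum_jk_j^{2+m/2}y_j^m,\qquad
D_1=g\sum_jk_j^{2-m/2}y_j^m+|P|_Q^2 .$$
Observe that $E+\Psi_+\lesssim D_0$ and $\Theta\le D_1$.

\begin{proposition}\label{prop-lyap}
The constants can be chosen so that, for some $c_0,\alpha_0,n_0>0$,
$$\mathcal H\le-c_0D_0+C\mathcal E,\qquad \mathcal E:=\kappa^4+\alpha^2+\alpha^4+|\alpha'|^{7/2}+n^{-3}|\omega|_2^{2\ell},$$
for all $n\ge n_0$, $\omega,\eta\in H_n$, $\kappa\in(0,1]$, $\alpha\in\mathbb R$ and $|\alpha'|\le\alpha_0$.
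\end{proposition}

\begin{proof}
Call a term \emph{negligible} if it is bounded by $\eps\D+C\mathcal E$, where $\eps$ can be made arbitrarily small by the successive choice of $\gamma,M,R_0,\alpha_0,n_0$. Step 1 produces $-c_1\D$, with $c_1>0$ depending only on $Q,p,m$. The other steps show that all remaining terms are negligible.

\medskip\noindent\emph{Step 1: Dissipation.} The function $f=\zeta_j^{m-1}$ is a trigonometric polynomial with frequencies of size $k_j$, by \eqref{lagrange}. Let $m'=m/(m-1)$. Integrate by parts, approximating $\zeta_j$ by $(f^2+\eps)^{(m'-2)/2}f$, and apply H\"older's inequality:
$$-\<\zeta_j,\Delta f\>\gtrsim\int_{f\neq0}|f|^{m'-2}|\nabla f|^2\ge|f|_{m'}^{m'-2}|\nabla f|_{m'}^2\gtrsim k_j^2y_j^m .$$
Since $\<P,\Delta\eta\>=\sum_jc_j\<\zeta_j,\Delta\zeta_j^{m-1}\>$, we obtain
$$h\<E',\Delta\omega\>+\<P,\Delta\eta\>-\tfrac14|P|_Q^2\le-c_1\D .$$

\noindent\emph{Step 2: The factor $h$.} Split the sum defining $\Theta$ at $\Lambda=(gN)^{1/m}=N^{\beta+1/2+3/m}$. For $k_j\le\Lambda$ use
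$$c_j^-y_j^m\le|\Delta_jP|_2|\zeta_j|_2\lesssim k_j^{\beta-1/2}|P|_QR^{1/m},$$
and for $k_j>\Lambda$ use $c_j^-\le k_j^{m/2}/N$. This gives $\Theta\lesssim\Lambda^{\beta-1/2}R^{1/m}D_1^{1/2}+\Psi_+/N$. As $R=(N/M)^4$,
\begin{equation}\label{Theta}
\Theta^2/R\lesssim M^4N^{2\beta^2-9/2+14/m}D_1+N^{-2}D_0 .
\end{equation}
The exponent of $N$ is negative for large $m$, because $\beta<3/2$. Since $N\ge R_0^{1/4}$, the term $\Theta^2/R$ is negligible.

We have $|E'|_Q\lesssim|\omega|_2+|J|_1\lesssim E^{1/2}$, because $\sum_kq_k<\infty$. Moreover
\begin{equation}\label{h}
h^2E\lesssim\gamma\D+\Theta^2/R,\qquad \delta h\lesssim\delta+\delta^2+\Theta^2/R\quad(\delta\ge0).
\end{equation}
Thus $h^2E$ and $h^2|E'|_Q^2$ are negligible, and so is $Ch(\kappa^4+\alpha^2+|\alpha'|^m)$.

\medskip\noindent\emph{Step 3: The nonlinear terms paired with $E'$.} H\"older's inequality gives $|\nabla J|_{p'}\lesssim D_0^{1/2}$, where $p'=p/(p-1)$. Also $|K\eta|_\infty+|\eta|_p\lesssim D_0^{1/m}$. Therefore
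$$h\kappa^2|\<E',B(\eta,\eta)\>|\lesssim h\kappa^2D_0^{1/2+2/m}\le\eps hD_0+C_\eps h\kappa^4 .$$

Both $\omega$ and $J$ are orthogonal to $B(\omega,\omega)$, so $\<E',B(\omega,\omega)\>=-2\<(1-\Pi_n)J,B(\omega,\omega)\>$. The mean of $J$ does not contribute. Suppose first that
\begin{equation}\label{small}
|\omega|_2\le n^{1/(2p)} .
\end{equation}
Then $|K\omega|_\infty\lesssim n^{1/p}|\omega|_2\le n^{3/(2p)}$, and
$$h|\<E',B(\omega,\omega)\>|\lesssim hn^{-1}|\nabla J|_{p'}\,|K\omega|_\infty\, n^{1-2/p}|\nabla\omega|_2\lesssim n^{-1/(2p)}\D .$$
If \eqref{small} fails, we use the crude bound
$$h|\<E',B(\omega,\omega)\>|\lesssim hE^{1/2}n^3|\omega|_2^2\le h^2E+n^6|\omega|_2^4\le h^2E+n^{-3}|\omega|_2^{2\ell}.$$

\noindent\emph{Step 4: Decomposition of $T=\<P,B(\omega,\eta)+B(\eta,\omega)\>$.} Write
$$\eta_i=\Pi_n\Delta_i\zeta_i,\qquad P_j^\pm=\Delta_j(c_j^\pm\zeta_j^{m-1}),\qquad P_j=P_j^-+P_j^+,$$
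so that $\eta=\sum_i\eta_i$ and $P=\sum_jP_j$. By \eqref{lagrange} and incompressibility, $\<\zeta_i,K\omega\cdot\nabla\Delta_iP\>=0$. Hence
$$\<P,B(\omega,\eta)\>=\sum_{i,j}\Big(\<\zeta_i,K\omega\cdot\nabla\Delta_iP_j\>-\<\eta_i,K\omega\cdot\nabla P_j\>\Big).$$
If $|i-j|>4$, the first term vanishes. In the second, only frequencies of $K\omega$ of size $\max(k_i,k_j)$ contribute, and the derivative can be put on whichever of $\eta_i,P_j$ has the lower frequency. If $|i-j|\le4$, the summand equals
$$-\<\zeta_i,[\Delta_i,K\omega\cdot\nabla]P_j\>+\<(1-\Pi_n)\Delta_i\zeta_i,K\omega\cdot\nabla P_j\>.$$
Here we use the commutator estimate $|[\Delta_i,v]f|_r\lesssim k_i^{-1}|\nabla v|_q|f|_b$, valid for $1/r=1/q+1/b$ \cite[Lemma 2.97]{BCD}. Finally, for $i\ge j-4$ we write $\<P_j,B(\eta_i,\omega)\>=-\<\omega,K\eta_i\cdot\nabla P_j\>$. It follows that $T$ is a sum of terms of three types.
\begin{itemize}
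\item[(I)] For each $i,j$ and each sign, a term $\lesssim2^{-|i-j|}|\omega|_q|\zeta_i|_s|P_j^\pm|_b$. We may choose any finite exponents with $1/q+1/s+1/b=1$.
\item[(II)] For each $j$ and each sign, the term $\<V_j\cdot\nabla\omega,P_j^\pm\>=-\<\omega,V_j\cdot\nabla P_j^\pm\>$, where $V_j=\sum_{i<j-4}K\eta_i$.
\item[(III)] A truncation error $\lesssim n|K\omega|_\infty\sum_{k_j\asymp n}c_jy_j^m$.
\end{itemize}

Under \eqref{small}, term (III) is $\lesssim n^{-1+3/(2p)}\D$. Otherwise we use $c_j\ge\gamma$ and \eqref{lagrange}, which give
$$c_jy_j^m\le C|\Delta_jP|_2^{m/(m-1)}\le C(1+n^2D_1^{2/3}).$$
Then (III) is at most $\eps D_1+C_\eps n^{12}|\omega|_2^3\le\eps D_1+C_\eps n^{-3}|\omega|_2^{2\ell}$.

\medskip\noindent\emph{Step 5: Terms {\rm(I)} and {\rm(II)} with the minus sign.} Set
$$r_j=k_j/N,\qquad\zeta_j=N^{-\beta}r_j^{1/2}\theta_j,\qquad D=D_1/N^4 .$$
Then $c_j^-\zeta_j^{m-1}=N^{2+\beta}r_j^{-1/2}\theta_j^{m-1}$, and the two parts of $D_1$ give
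\begin{equation}\label{theta}
\int\theta_j^m\le Dr_j^{-2},\qquad\int\theta_j^{2m-2}\lesssim Dr_j^{1+2\beta}.
\end{equation}
Put $s_j=2m-2$ if $r_j\le1$, and $s_j=mp/(p-1)$ if $r_j>1$. In the second case, interpolation in \eqref{theta} yields
\begin{equation}\label{theta-high}
\int|\theta_j|^{s_j}\lesssim Dr_j^{-2+12/p}.
\end{equation}
In both cases $|\theta_j|_{s_j}\lesssim\epsilon_jD^{1/s_j}$, where $\epsilon_j\le1$ decays geometrically on both sides of $r_j=1$.

In (I) take $s=s_i$ and $b=s_j/(m-1)$, so that $2+\frac2{m-2}\le q\le p$. As $2^{-|i-j|}(r_i/r_j)^{1/2}\le1$, the term is at most a constant times $\epsilon_i\epsilon_j$ times
\begin{equation}\label{critical}
N^2|\omega|_pD^{1-1/q}=\Big(\frac{|\omega|_p}{N^2}\Big)^{1-2/q}|\omega|_p^{2/q}D_1^{1-1/q}\lesssim M^{-2/(m-1)}(D_0+D_1).
\end{equation}
Here we used $|\omega|_p\le N^2/M^2$. The sum over $i,j$ is therefore negligible.

For (II), let $\tau=1/(m-1)$. By \eqref{theta} and $r_i\le k_i$,
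$$|V_j|_\infty\lesssim\sum_ik_i^{-1+\tau}|\zeta_i|_{2m-2}\lesssim N^{-\beta-1/2}D^{\tau/2}\sum_ik_i^{-1/2+3\tau}\lesssim N^{-\beta-1/2}D^{\tau/2}.$$
Fix $\rho$, depending only on $\beta$, with $1/3<\rho<1/(2\beta)$. For $r_j\le N^\rho$, interpolate between the two forms of (II), and use $|P_j^-|_2\lesssim N^{2+\beta}r_j^\beta D^{1/2}$ and $|\omega|_2\le N^2$. The term is bounded by a constant times
$$|V_j|_\infty|\nabla\omega|_2^{1-\tau}(k_j|\omega|_2)^\tau|P_j^-|_2\lesssim N^{-1/2}r_j^\beta k_j^\tau\,|\nabla\omega|_2^{1-\tau}D_1^{(1+\tau)/2}.$$
The sum over these $j$ is $\lesssim N^{-1/2+\rho\beta+2\tau}(D_0+D_1)$, which is negligible for large $m$.

For $r_j>N^\rho$, use the second form of (II), with $b=s_j/(m-1)$. Note that $1-2/p\le1/b\le1-1/p$. By \eqref{theta-high}, the term is bounded by a constant times
$$|V_j|_\infty k_j|\omega|_p|P_j^-|_b\lesssim N^{1/2}r_j^{-3/2+16/p}\cdot N^2|\omega|_pD^{1/b+\tau/2}.$$
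The first factor has a bounded sum over $r_j>N^\rho$ when $p$ is large, because $\rho>1/3$. The second factor is of the form \eqref{critical}.

\medskip\noindent\emph{Step 6: Terms {\rm(I)} and {\rm(II)} with the plus sign.} Let $A=\Psi_-^{1/m}$. Then
$$y_j\lesssim\min\big(Ak_j^{1/2},\ D_0^{1/m}k_j^{-1/2-2/m}\big),\qquad\sum_ik_i^{-1}y_i\lesssim A .$$
In both types of terms, put $\omega$ in $L^p$ and $\zeta_i$ in $L^m$. The remaining exponent $b$ satisfies $|P_j^+|_b\lesssim k_j^{2/p}c_j^+y_j^{m-1}$. Splitting the sum at $k_j=N^{3/2}$, we find that the total is at most a constant times
$$h|\omega|_pA\sum_jk_j^{1+\frac2p+\frac m2}y_j^{m-1}\lesssim\frac{hN^2}{M^2}\Big(A^mN^{\frac32(m+\frac12+\frac2p)}+AD_0^{1-\frac1m}N^{\frac32(-\frac12+\frac2p+\frac2m)}\Big).$$
By Young's inequality this is
$$\lesssim M^{-2}h\Big(D_0+\big(N^{3m/2+3}+N^{(5/4+3/p)m+3}\big)\Psi_-\Big)\lesssim M^{-2}h(D_0+\Theta),$$
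provided $p\ge12$ and $m(\beta-1)\ge1$. Since $h\Theta\lesssim D_1+\Theta^2/R$, it is negligible.

\medskip\noindent\emph{Step 7: The second order term.} Let dots denote derivatives of the ingredients of $\widetilde\Sigma$ in the direction $(\alpha e,\alpha'e)$. Then
$$\mathcal T=\sum_e\big(h\ddot R+g\ddot\Psi_-+2g'\dot R\dot\Psi_-+g''\Psi_-\dot R^2\big).$$
With $P^\pm=\sum_jP_j^\pm$, we have
$$\dot R=\alpha\<E',e\>+\alpha'h^{-1}\<P^+,e\>,\qquad g\dot\Psi_-=\alpha'\<P^-,e\>,\qquad|P^\pm|_Q\lesssim|P|_Q .$$
Since $g'\lesssim g/R$ and $g''\Psi_-\lesssim h/R$, the last two terms of $\mathcal T$ contribute $\lesssim\alpha^2(1+h)+\gamma^{-1}\alpha'^2D_1$. This is negligible.

The pointwise bound $\sum_e(\Delta_je)^2\lesssim k_j^{2-2\beta}$ gives
$$\sum_eh\ddot R\lesssim\alpha^2h+\alpha'^2h\sum_jk_j^{m/2+2-2\beta}y_j^{m-2}\lesssim\alpha^2h+\alpha'^2hD_0^{1-2/m},$$
which is negligible by Young's inequality and Step 2. It also gives
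$$\sum_eg\ddot\Psi_-\lesssim\alpha'^2N^4\sum_jr_j^{1-2\beta}\int\theta_j^{m-2}\lesssim\alpha'^2N^4\Big(D^{\frac{m-2}{2m-2}}+D^{1-\frac2m}\Big).$$
Here we used the first bound in \eqref{theta} for $r_j>1$ and the second for $r_j\le1$. In the latter range the power of $r_j$ is $1-2\beta+(1+2\beta)\frac{m-2}{2m-2}$, which tends to $3/2-\beta>0$ as $m\to\infty$. By Young's inequality the last display is at most $\eps D_1+C_\eps|\alpha'|^{4-4/m}N^4$. As $N^4\le C(1+D_0)$ and $4-4/m\ge7/2$, this too is negligible.
\end{proof}

\subsection{The approximating Kolmogorov equations}

Let $H_n^\C$ be the complexification of $H_n$, and let $\partial_v$ denote the complex derivative in the direction $v$. For $z\in H_n^\C$ put $b(z)=\Delta z-\Pi_nB(z,z)$ and
$$\L_n=\frac{\lambda^2}2\sum_e\partial_e^2+\partial_{b(z)}-n^{-2}\<z,z\>^\ell .$$
The potential disappears in the limit. It makes existence easy and absorbs the truncation errors in Proposition \ref{prop-lyap}.

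\begin{lemma}\label{lem-exist}
For $\Re\lambda^2>0$, the problem $\partial_tU_n=\L_nU_n$, $U_n(0)=\phi$, has a solution which is entire in $z$, holomorphic in $\lambda$, continuous for $t\ge0$ and smooth for $t>0$. It satisfies
\begin{equation}\label{apriori}
\log|U_n(t,z)|\le C_{n,\lambda,T}\big(1+|z|_2+|\Im z|_2^{2\ell}\big),\qquad t\le T .
\end{equation}
For real $\lambda>0$, $U_n(t,\lambda\Pi_nx)\to\lambda^du(t,x;\lambda)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For $y\in H_n^\C$, let $\L^y$ be the operator on $L^2(H_n,e^{-|\xi|_2}\d\xi)$ obtained by evaluating the coefficients of $\L_n$ at $\xi+y$. Since $|b|^2$ has degree $4<2\ell$,
$$-\Re(\L^yf,f)\ge c\|\nabla f\|^2+c\big\||\xi|_2^\ell f\big\|^2-C(1+|y|_2^{2\ell})\|f\|^2,$$
with constants depending on $n$ and $\lambda$. The associated forms are closed and sectorial, have a common domain, and are polynomial in $(y,\lambda)$. They define a holomorphic family of type (B) \cite[Sections VII.4 and IX.2]{Kato}. Thus $F(t,y)=e^{t\L^y}\phi(\cdot+y)$ is holomorphic in $(y,\lambda)$, with norm at most $\exp(C_T(1+|y|_2^{2\ell}))$.

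Real translations are bounded on the weighted space, and $F(t,y+y')=F(t,y)(\cdot+y')$ for real $y'$. Derivatives in $\xi$ are therefore derivatives in $y$. Cauchy's estimates and Sobolev's embedding show that $U_n(t,z)=F(t,z)(0)=F(t,i\Im z)(\Re z)$ has the stated regularity and satisfies \eqref{apriori}.

For real $\lambda$ and $z$, It\^o's formula gives $U_n(t,z)=\E[\phi(\xi_t^n)\exp(-n^{-2}\int_0^t|\xi^n_s|_2^{2\ell}\d s)]$, where $\xi^n$ is the Galerkin approximation of \eqref{scaled} started at $z$. The last assertion follows from the convergence of these approximations and their uniform moment bounds.
\end{proof}

Call a pair $a>0$, $\kappa\in(0,1]$ \emph{admissible} for $\lambda$ if
$$a\le\Re\lambda^{-2},\qquad\kappa^2\le a\Re\lambda^2,\qquad|\Im\lambda|\le\alpha_0\kappa .$$
We then write $z=\omega+i\kappa\eta$ and $\Sigma(z)=\Sigma(\omega,\eta)$.

\begin{proposition}\label{prop-max}
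Let $(a,\kappa)$ be admissible and let $n$ be large, depending on $a$. If $G\not\equiv0$ is entire and $\log|G|-a\Sigma$ has a maximum at $z$, then at that point
\begin{equation}\label{max}
\Re\frac{\L_nG}G\le-\frac{c_0}2aD_0+\delta+\frac C{n^2},\qquad\delta:=Ca\big(\kappa^4+|\lambda|^2+|\lambda|^4+|\Im\lambda/\kappa|^{7/2}\big).
\end{equation}
Consequently, with $C_a$ independent of $n$ and bounded for $a\ge1$,
\begin{equation}\label{Ubound}
|U_n(t,z)|\le C_a\,e^{(\delta+1)t+a\Sigma(z)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be a local holomorphic logarithm of $G$. The function $\Re F-a\widetilde\Sigma$ also has a maximum at $z$. Therefore
$$\partial_eF=ah\<E',e\>-ia\kappa^{-1}\<P,e\>,\qquad\sum_e\Re(\lambda^2\partial_e^2F)\le a\mathcal T,$$
where $\alpha=\Re\lambda$ and $\alpha'=\Im\lambda/\kappa$. Likewise, $\Re\partial_{b(z)}F$ is $a$ times the first line in the definition of $\mathcal H$. For real $r,s$ we have
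$$\Re\big(\lambda^2(r-is)^2\big)\le\frac{2r^2}{\Re\lambda^{-2}}-\frac{\Re\lambda^2}2s^2 .$$
Since $\partial_e^2G/G=\partial_e^2F+(\partial_eF)^2$, admissibility gives $\Re(\L_nG/G)\le a\mathcal H-n^{-2}\Re\<z,z\>^\ell$. Moreover
$$\Re\<z,z\>^\ell\ge\tfrac12|\omega|_2^{2\ell}-C|\eta|_2^{2\ell}\ge\tfrac12|\omega|_2^{2\ell}-C(1+D_0).$$
Now \eqref{max} follows from Proposition \ref{prop-lyap}.

By \eqref{size}, \eqref{apriori} and $m>2\ell$, the function $\log|U_n|-a\Sigma-(\delta+1)t$ attains its maximum on $[0,T]\times H_n^\C$. By \eqref{max}, it does so at $t=0$. There $|\phi|\le C_ae^{a\Sigma}$ by \eqref{size}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-hol}}

The following consequence of the two-constants theorem will be used twice.

\begin{lemma}\label{lem-two}
Let $G_t$ be holomorphic in a fixed neighbourhood $O$ of a compact interval $I$ of positive length. Suppose that $|G_t|\le Ce^{Ct}$ on $O$ and $|G_t|\le Ce^{-ct}$ on $I$, with $c>0$. Then $|G_t|\le Ce^{-ct/2}$ in a fixed neighbourhood of $I$.
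\end{lemma}

\begin{proof}
The function $\log|G_t|$ is subharmonic, and the harmonic measure of $I$ in $O\setminus I$ tends to $1$ as the point approaches $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hol}]
\emph{Step 1: Decay of the gradient.} For $\lambda\in\Omega$ take
$$a=|\lambda|^{-4/3},\qquad\kappa^2=\tfrac12|\lambda|^{7/6}.$$
Then $|\lambda|/\kappa=\sqrt2\,|\lambda|^{5/12}$. If $\lambda_0$ is small, both $(a,\kappa)$ and $(2a,\kappa)$ are admissible, and $\delta=O(|\lambda|^{1/8})$.

Let $(\cdot,\cdot)_{-1}$ be the Hermitian product of $H^{-1}$, and let $\|DU_n\|=\max\{|\partial_vU_n|:|v|_{H^{-1}}=1\}$. For $|v|_{H^{-1}}=1$ we have $|v|_2\ge1$ and $|B(z,v)+B(v,z)|_{H^{-1}}\le C|z|_4|v|_2$. Hence
\begin{equation}\label{linear}
\Re(b'(z)v,v)_{-1}\le-\tfrac12+C|z|_4^2\le-\tfrac12+C(D_0+\kappa^2).
\end{equation}

By \eqref{apriori} and Cauchy's estimates, $\log\|DU_n\|-2a\Sigma+t/8$ attains its maximum on $[0,T]\times H_n^\C$. Suppose that this happens at $(t,z)$ with $t>0$. Choose $v$ realizing the norm there and put $G=\partial_vU_n$. Then $\log|G|-2a\Sigma+t/8$ is maximal at $(t,z)$, and at this point $\partial_{v'}U_n=G\cdot(v',v)_{-1}$ for all $v'$. We have
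$$\partial_tG=\L_nG+\partial_{b'(z)v}U_n-n^{-2}\big(\partial_v\<z,z\>^\ell\big)U_n .$$
Since $|v|_2\le2n$, the last term is at most $C_Tn^{-1}e^{2a\Sigma}$ in modulus, by \eqref{size} and \eqref{Ubound}. Apply \eqref{max} with $2a$, together with \eqref{linear}. For small $\lambda_0$ and large $n$ we get
$$0\le\tfrac18+\partial_t\log|G|\le-\tfrac14+C_Tn^{-1}e^{2a\Sigma}/|G| .$$
Taking into account the possibility that the maximum is at $t=0$, we conclude that
\begin{equation}\label{grad}
\|DU_n(t,z)\|\le\big(Ce^{-t/8}+C_T/n\big)e^{2a\Sigma(z)},\qquad t\le T,\ \lambda\in\Omega .
\end{equation}

\noindent\emph{Step 2: Proof of \eqref{hol-bound}.} We have $[\Pi_nx]\le C|x|_{H^2}$ and $[f_k]\le C|k|^{1/2}$. By \eqref{size},
$$a\Sigma\le Ca\big(|\lambda|^2+(|\lambda|/\kappa)^m\big)\le C$$
on the segment $[0,\lambda\Pi_nx]$ and on the complex discs $\{sf_k:|s|\le|\lambda||k|^{-1/2}\}$. Cauchy's estimate on these discs and \eqref{grad} give
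$$|\partial_tU_n(t,0)|=\Big|\frac{\lambda^2}2\sum_kq_k\partial_{f_k}^2U_n(t,0)\Big|\le|\lambda|\sum_kq_k|k|^{-1/2}\big(Ce^{-t/8}+C_T/n\big).$$
Integrate this in time, and integrate \eqref{grad} along the segment. We obtain
$$|U_n(t,\lambda\Pi_nx)-U_n(t',\lambda\Pi_nx)|\le Ce^{-t/8}+C_T/n,\qquad0\le t\le t'\le T .$$
By Lemma \ref{lem-exist} and Vitali's theorem, we may let $n\to\infty$ on the connected set $\Omega$. Letting then $t'\to\infty$, we obtain the holomorphic extensions and \eqref{hol-bound}.

\medskip\noindent\emph{Step 3: Analyticity on $(0,\infty)$.} Let $I=[\lambda_1,\lambda_2]\subset(0,\infty)$. The pair $a=1/(2\lambda_2^2)$, $\kappa=\lambda_1/(2\lambda_2)$ is admissible throughout a complex neighbourhood $O$ of $I$. By \eqref{Ubound} and Vitali's theorem, $u(t,x;\cdot)$ extends holomorphically to $O$ with the bound $Ce^{Ct}$. This proves analyticity for finite $t$.

By Lemma \ref{lem-mix} in the appendix, $u(t+1,0;\cdot)-u(t,0;\cdot)$ decays exponentially in $t$, uniformly on $I$. Lemma \ref{lem-two} shows that the sum of these differences over integer $t$ converges uniformly near $I$. Hence $u(\infty,x;\cdot)$ is analytic as well.
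\end{proof}

\section{The Borel transform and proof of Theorem \ref{thm-borel}}\label{sec-borel}

Theorem \ref{thm-hol} allows us to write $u$ as a Laplace transform. We shall prove that the function being transformed is analytic along the half-line, so that it is determined by its expansion at the origin. Its values on $[0,S]$ involve only forces with Cameron--Martin norm of order $\sqrt S$, near which the equation can be complexified path by path.

Put
$$\mu=w^{-1/4},\qquad\lambda=\frac{\mu^2}{1+\mu},\qquad\text{so that}\qquad\lambda^{-2}=w+2w^{3/4}+w^{1/2}.$$
For $\Re w>0$ we have $\Re\lambda^{-2}\ge2\cos(3\pi/8)|w|^{3/4}$, and $2\cos(3\pi/8)>3/4$. Hence $\lambda\in\Omega$ whenever $\Re w\ge L$, for $L$ large. On this half-plane $w^{-d-1}u(t,x;\lambda)$ is holomorphic and $O(|w|^{-3/2})$, by \eqref{hol-bound}. Laplace inversion gives continuous functions $G_t$, $t\in[0,\infty]$, with
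\begin{equation}\label{laplace}
w^{-d-1}u(t,x;\lambda)=\int_0^\infty e^{-ws}G_t(s)\,\d s,\qquad w>L,
\end{equation}
and
\begin{equation}\label{Gbound}
|G_t(s)|\le Ce^{Ls},\qquad|G_t(s)-G_\infty(s)|\le Ce^{Ls-t/8}.
\end{equation}

\subsection{Two pathwise lemmas}

Fix $t<\infty$, and let $\|\cdot\|$ be the norm of $C([0,t];H\cap L^4)$. For a path $Z$ in this space, solve $\partial_sv=\Delta v-B(Z+v,Z+v)$, $v(0)=0$, and put $F(Z)=\phi(Z_t+v_t)$. If $W_\Delta(s)=\int_0^se^{(s-r)\Delta}\sqrt Q\,\d W_r$, then
\begin{equation}\label{repr}
\lambda^du(t,x;\lambda)=\E\,F\big(\lambda(e^{\cdot\Delta}x+W_\Delta)\big).
\end{equation}
The random variable on the right is bounded in $L^2$ for $0<\lambda\le1$. For $h\in L^2(0,\infty;H)$ let $Z^h(s)=\int_0^se^{(s-r)\Delta}\sqrt Q\,h_r\,\d r$. Then $\|Z^h\|\le C|h|_{L^2}$, uniformly in $t$.

Analyticity of the solution map is classical \cite{VF}. We need a radius that does not depend on $t$.

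\begin{lemma}\label{lem-path}
For each $\rho>0$ there are $\delta,C>0$, independent of $t$, such that $F$ extends holomorphically, with $|F|\le C$, to the complex $\delta$-neighbourhood of $\{Z^h:|h|_{L^2}\le\rho\}$.
\end{lemma}

\begin{proof}
Let $\xi^h=Z^h+v^h$ be the real solution with force $\sqrt Qh$. The enstrophy inequality gives $\sup_s|\xi^h_s|_2^2+\int_0^t|\nabla\xi^h_s|_2^2\,\d s\le C\rho^2$. For $Z=Z^h+Z'$ we look for the solution in the form $\xi^h+Z'+v$. Then $v(0)=0$ and
\begin{align*}
&\partial_sv-\Delta v+B(\xi^h,v)+B(v,\xi^h)=f,\\
&f=-B(\xi^h,Z')-B(Z',\xi^h)-B(Z'+v,Z'+v).
\end{align*}
For given $f$, the linear equation yields
$$\partial_s|v|_2^2+|\nabla v|_2^2\le C|\nabla\xi^h|_2^2|v|_2^2+C|f|_{H^{-1}}^2 .$$
By the inequalities of Poincar\'e and Gronwall, with integrals restricted to $[0,t]$,
$$\|v\|_*^2:=\sup_s\Big(|v_s|_2^2+\int_s^{s+1}|\nabla v|_2^2\Big)\le C_\rho\sup_s\int_s^{s+1}|f|_{H^{-1}}^2 .$$
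Since $|B(f_1,f_2)|_{H^{-1}}\le C|f_1|_2|f_2|_4$, the equation for $v$ is a fixed point problem for a quadratic map. It is a contraction on a small ball of $\|\cdot\|_*$ when $\|Z'\|<\delta(\rho)$, and its solution is holomorphic in $Z'$. The extensions to different balls agree, because they agree at real points.
\end{proof}

\begin{lemma}\label{lem-gauss}
For each $\Lambda>0$ there is $C$, independent of $t$, such that $W_\Delta=Z^h+Z''$ with the following properties. The vector $h$ is standard Gaussian in a subspace of $L^2(0,\infty;H)$ of even dimension $2\nu\in[2,C(1+t)]$. The path $Z''$ is independent of $h$, and $\E\exp(\Lambda\|Z''\|^2)\le C(1+t)$.
\end{lemma}

\begin{proof}
On each interval $[i,i+1]$ with $i\le t$, expand the noise in the translate of a fixed orthonormal basis of $L^2(0,1;H)$, and assign the first $2\nu_0$ terms to $h$. Let $Y_i$ be the norm in $C([i,i+1];L^4)$ of the stochastic convolution of the remaining terms. The $Y_i$ are identically distributed. By the It\^o--Nisio and Fernique theorems, for any $\Lambda'$ we have $\E\exp(\Lambda'Y_i^2)\le2$ once $\nu_0$ is large. The exponential decay of the heat semigroup gives $\|Z''\|\le C\max_iY_i$, and the claim follows.
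\end{proof}

\subsection{Analyticity of the Borel transform and conclusion}

\begin{proposition}\label{prop-borel}
Let $S\ge1$. There are a constant $C$ and a complex neighbourhood of $[0,S^{1/4}]$, both independent of $t<\infty$, such that
$$G_t(s)=s^{d/2}\mathcal G_t(s^{1/4}),\qquad0<s<S/3,$$
where $\mathcal G_t$ is holomorphic and bounded by $Ce^{Ct}$ in that neighbourhood.
\end{proposition}

\begin{proof}
\emph{Step 1: Polar coordinates.} We apply Lemma \ref{lem-gauss}, with $\Lambda$ chosen below. Let $w$ be large and real, and write $h=\sqrt{2ws}\,\vartheta$ with $\vartheta$ uniform on the unit sphere. Then $s,\vartheta,Z''$ are independent, and $s$ has density $w^\nu s^{\nu-1}e^{-ws}/\Gamma(\nu)$. Put $Z^\circ=e^{\cdot\Delta}x+Z''$ and
$$\Phi(\sigma,\mu)=(1+\mu)^dF\Big(\frac{\sqrt2\,\sigma^2Z^\vartheta+\mu^2Z^\circ}{1+\mu}\Big).$$
Let $I^a$ be the Riemann--Liouville integral of order $a$; it multiplies Laplace transforms by $w^{-a}$. By \eqref{laplace} and \eqref{repr},
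\begin{equation}\label{polar}
\int_0^\infty e^{-ws}I^\nu G_t(s)\,\d s=\frac{w^{-1-d/2}}{\Gamma(\nu)}\int_0^\infty e^{-ws}s^{\nu-1}\,\E\,\Phi(s^{1/4},w^{-1/4})\,\d s .
\end{equation}

Let $Y=(1+\|Z^\circ\|)^{1/2}$. By Lemma \ref{lem-path} there are $\delta\in(0,1)$ and $C$, independent of $t$ and $\Lambda$, such that $\Phi$ is holomorphic and bounded by $C$ for
$$\sigma\in O:=\{{\rm dist}(\sigma,[0,S^{1/4}])<\delta\},\qquad|\mu|<\delta/Y .$$
Thus $\Phi=\sum_j\Phi_j(\sigma)\mu^j$ with $|\Phi_j|\le C(Y/\delta)^j$. Choose $\Lambda$ so that $\E\exp(100S(2Y/\delta)^4)\le C(1+t)$. The inequality $y^a\le\Gamma(1+a)e^y$ gives
\begin{equation}\label{moments}
\E(2Y/\delta)^j\le C(1+t)\,\Gamma(1+j/4)\,(100S)^{-j/4}.
\end{equation}
The holomorphic functions $\psi_j=\E\,\Phi_j$ obey the same bound on $O$.

\medskip\noindent\emph{Step 2: Term by term inversion.} In this step $t$ is fixed and $w\to\infty$. Let $j_*=\lceil4Sw\rceil$. For $\sigma\in[0,S^{1/4}]$ and $\mu=w^{-1/4}$,
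$$\Big|\Phi-\sum_{j<j_*}\Phi_j\mu^j\Big|\le C(2\mu Y/\delta)^{j_*}+|\Phi|\,1_{\{2\mu Y>\delta\}} .$$
By \eqref{moments}, both $\E(2\mu Y/\delta)^{j_*}$ and the probability of $\{2\mu Y>\delta\}$ are $O(e^{-Sw})$. The probability of $\{s>S\}$ is $O(w^\nu e^{-Sw})$. We treat these two events by the Cauchy--Schwarz inequality and the $L^2$ bound stated after \eqref{repr}. It follows that \eqref{polar} equals
$$\sum_{j<j_*}\int_0^\infty e^{-ws}A_j(s)\,\d s+O(e^{-Sw/3}),\qquad A_j=I^{a_j}\Big[\frac{s^{\nu-1}\psi_j(s^{1/4})}{\Gamma(\nu)}1_{[0,S]}(s)\Big],$$
where $a_j=1+d/2+j/4$.

By \eqref{moments}, $|A_j(s)|\le C_ts^{1+d/2}(s/100S)^{j/4}$ for all $s\ge0$. For $j<j_*$ the last factor is at most $e^{ws/2}$, so the range $s>S$ contributes $O(e^{-Sw/3})$. On $[0,S]$, the terms with $j\ge j_*$ sum to $O(e^{-Sw})$. Hence the Laplace transform of $I^\nu G_t-1_{[0,S]}\sum_jA_j$ is $O(e^{-Sw/3})$.

It is classical that a function of exponential growth whose Laplace transform is $O(e^{-s_0w})$ as $w\to+\infty$ vanishes almost everywhere on $[0,s_0]$. Therefore $I^\nu G_t=\sum_jA_j$ on $[0,S/3]$.

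\medskip\noindent\emph{Step 3: Differentiation.} On $[0,S]$ we have $\sum_jA_j(s)=s^{\nu+d/2}\mathcal K(s^{1/4})/\Gamma(\nu)$, where
$$\mathcal K(\sigma)=\sum_{j\ge0}\frac{\sigma^j}{\Gamma(a_j)}\int_0^1(1-\tau)^{a_j-1}\tau^{\nu-1}\psi_j(\tau^{1/4}\sigma)\,\d\tau .$$
The set $O$ is convex, and $|\sigma|^4\le16S$ on it. By \eqref{moments}, $\mathcal K$ is holomorphic and bounded by $C(1+t)$ on $O$. Differentiating $\nu$ times in $s$ gives the required representation, with
$$\mathcal G_t=\frac1{\Gamma(\nu)}\prod_{i=1}^\nu\Big(\frac\sigma4\partial_\sigma+\frac d2+i\Big)\mathcal K .$$
On the $\delta/2$-neighbourhood of $[0,S^{1/4}]$, Cauchy's estimates bound this by $C(1+t)(C\nu)^\nu/\Gamma(\nu)$. This is at most $Ce^{Ct}$, since $\nu\le C(1+t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-borel}]
\emph{Step 1: Finite times.} As $S$ is arbitrary, $\mathcal G_t$ is analytic along $[0,\infty)$. Let $g_j$ be its Taylor coefficients at $0$. Watson's lemma applied to \eqref{laplace} gives
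$$u(t,x;\lambda)\sim\sum_{j\ge0}g_j\,\Gamma(1+d/2+j/4)\,\mu^{j-2d},\qquad\mu\downarrow0 .$$
On the other hand, $F$ is holomorphic and bounded near $0$. Its argument in \eqref{repr} leaves a fixed ball around $0$ with probability $O(e^{-c/\lambda^2})$. Taylor's formula therefore gives $u\sim\sum_jv_j\lambda^j=\sum_jb_j\mu^j$, with $v_j$ as in \eqref{coef}. Comparing the two expansions, we find $\mathcal G_t=\sigma^{2d}\mathcal B_t$, that is,
\begin{equation}\label{ident}
G_t(\sigma^4)=\sigma^{4d}\mathcal B_t(\sigma),\qquad\sigma\ge0 .
\end{equation}
The growth bound and \eqref{sum} now follow from \eqref{Gbound} and \eqref{laplace}.

\medskip\noindent\emph{Step 2: The stationary state.} Fix $\sigma_0>0$ and consider $\sigma^{4d}(\mathcal B_{t'}-\mathcal B_t)$ for $t\le t'\le t+1$. By Proposition \ref{prop-borel}, it is holomorphic and bounded by $Ce^{Ct}$ in a fixed neighbourhood of $[0,\sigma_0]$. By \eqref{Gbound} and \eqref{ident}, it is bounded by $Ce^{-t/8}$ on $[0,\sigma_0]$.

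Apply Lemma \ref{lem-two}, and remove the factor $\sigma^{4d}$ by the maximum modulus principle. We find that $\mathcal B_t$ converges uniformly in a complex neighbourhood of $[0,\sigma_0]$ as $t\to\infty$. Its Taylor coefficients converge, and hence so do the $v_j(t,x)$. The limit function is the continuation of $\mathcal B_\infty$, and it satisfies \eqref{ident} with $t=\infty$. Since $G_\infty$ does not depend on $x$, neither do the $v_j(\infty,x)$. The remaining assertions follow as in Step 1.
\end{proof}

\section{Appendix: locally uniform mixing}

Let $P_t^\lambda$ be the Markov semigroup of \eqref{scaled} for real $\lambda>0$. For small $\vartheta>0$ put $\|f\|_\vartheta=\sup_{\xi\in H}e^{-\vartheta|\xi|_2^2}|f(\xi)|$. Hairer and Mattingly \cite[Theorem 1.4 and Remark 1.1]{HM08} proved that, for each $\lambda>0$ and all small $\vartheta$, the unique invariant measure $\tilde\pi_\lambda$ of \eqref{scaled} satisfies
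\begin{equation}\label{HM}
\|P_t^\lambda f-\tilde\pi_\lambda(f)\|_\vartheta\le C_\lambda e^{-c_\lambda t}\big(\|f\|_\vartheta+\|Df\|_\vartheta\big),\qquad c_\lambda>0 .
\end{equation}
We need a rate which is locally uniform in $\lambda$. It follows from the gradient estimate of \cite[Section 4.5]{HM06} by a perturbation argument in the spirit of \cite{KL}.

\begin{lemma}\label{lem-mix}
For every compact $I\subset(0,\infty)$ there are $c,C>0$ such that $|P_{t+1}^\lambda\phi(0)-P_t^\lambda\phi(0)|\le Ce^{-ct}$ for all $\lambda\in I$ and $t\ge0$.
\end{lemma}

\begin{proof}
For small $\vartheta$, It\^o's formula gives, uniformly in $\lambda\in I$,
\begin{equation}\label{expmom}
\E\,e^{2\vartheta|\xi_t|_2^2}\le Ce^{2\vartheta e^{-t}|\xi_0|_2^2},\qquad\E\,e^{\vartheta\int_0^t|\nabla\xi_s|_2^2\d s}\le e^{\vartheta|\xi_0|_2^2+Ct}.
\end{equation}
Let $\partial_t\rho=\Delta\rho-B(\xi,\rho)-B(\rho,\xi)-n^2\Pi_n\rho$. We have $|\<B(\rho,\xi),\rho\>|\le C|\nabla\xi|_2|\rho|_2^{3/2}|\nabla\rho|_2^{1/2}$, and therefore
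$$\partial_t|\rho|_2^2\le(C_\vartheta-n^2+\vartheta|\nabla\xi|_2^2)|\rho|_2^2 .$$
For a large fixed $n$, this gives $\E|\rho_t|_2^2\le e^{\vartheta|\xi_0|_2^2-2t}|\rho_0|_2^2$. Gaussian integration by parts yields
$$DP_t^\lambda f(\xi_0)\rho_0=\E\,Df(\xi_t)\rho_t+\E\Big[f(\xi_t)\int_0^t\<n^2\lambda^{-1}Q^{-1/2}\Pi_n\rho_s,\d W_s\>\Big].$$
Together with \eqref{expmom}, this implies
\begin{equation}\label{LY}
\|DP_t^\lambda f\|_\vartheta\le C\big(\|f\|_\vartheta+e^{-t}\|Df\|_\vartheta\big),\qquad t\ge1,\ \lambda\in I .
\end{equation}

Consider the $C^1$ functions with $f(0)=0$ and $\|Df\|_\vartheta\le1$; they satisfy $\|f\|_\vartheta\le C$. Fix $\lambda_*\in I$ and $\eps>0$. By \eqref{HM} there is $T\ge1$ such that $\|P_T^\lambda f-P_T^\lambda f(0)\|_\vartheta\le\eps$ for $\lambda=\lambda_*$ and all these $f$. The same bound holds with $2\eps$ for $\lambda$ near $\lambda_*$. Outside a large ball this follows from \eqref{expmom}. Inside the ball it follows from \eqref{expmom} and the continuity in probability of $\lambda\mapsto\xi_T$, which is uniform for bounded initial data.

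Now \eqref{LY} gives $\|DP_{T+t}^\lambda f\|_\vartheta\le C(\eps+e^{-t})\le1/2$ for suitable $\eps$ and $t$. By iteration and compactness of $I$, $\|DP_t^\lambda\phi\|_\vartheta\le Ce^{-ct}$ for $t\ge1$ and $\lambda\in I$. The lemma follows, since $P_{t+1}^\lambda\phi(0)=\E\,P_t^\lambda\phi(\xi_1)$ when $\xi_0=0$.
\end{proof}

\end{document}
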